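\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\begin{document}

\title{Ordinal Pattern Walks Inherit Fading Memory from the Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random walks on ordinal patterns have recently been proposed as symbolic reservoirs. Their fading memory has so far been obtained by assuming ergodicity, through a bound that contains an unknown spectral gap and a prefactor exponential in the embedding delay $\tau$. Here we derive fading memory from the signal itself. Consider any hidden Markov signal whose transition density is bounded above and away from zero. We prove that the walk built from transitions between windows of patterns loses a fixed fraction of its relative entropy every $O(\tau)$ steps. It therefore forgets its seed within $O(\tau\log\tau)$ steps, and white noise shows that this order is optimal. A truncated version can be learned from polynomially many samples, although the state space is exponentially large. For an arbitrary stationary signal whose windows have maximal correlation $\rho$ at lag $n$, we bound the subdominant eigenvalues by $\cos(n^{-1}\arccos\rho)$. Finally, the walk that uses only pattern-level weights can have exponentially long memory on a signal of short memory. We give an explicit condition on the weights under which it, too, forgets within $O(\tau\log\tau)$ steps.
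\end{abstract}

\maketitle

\begin{quotation}
A reservoir computer is reliable only if it forgets how it was started. When the reservoir is a random walk on the ordinal patterns of a time series, nobody chooses its transition probabilities, so any forgetting has to come from the data. We show that it does, and we determine how long it takes. For a broad class of noisy signals, the walk forgets its starting point in little more time than it needs to overwrite its own state. We also show that this guarantee depends on how much of the recent history the walk consults when it makes a step.
\end{quotation}

\section{Introduction}

The echo state property of a reservoir computer requires the influence of its initial state to die out~\cite{jaeger}. Versions of this requirement for stochastic reservoirs have been developed in general terms~\cite{ehlers,ortega}. Potratzki, de Jong, Small and Br\"ohl~\cite{source} recently proposed a concrete stochastic reservoir that is read off from data. A signal is encoded by ordinal patterns of order $d$ and delay $\tau$~\cite{bandt}, the observed transitions form an ordinal pattern transition network (OPTN)~\cite{mcc15}, and the reservoir is a constrained random walk on this network~\cite{mcc17,sakellariou}.

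The state of the walk is a window of $h=(d-1)\tau$ patterns. The main result of Ref.~\onlinecite{source} assumes that its transition matrix $T_h$ is irreducible and aperiodic, and bounds the distance between two initial distributions after $n$ steps by
\begin{equation}
\|\nu T_h^n-\nu' T_h^n\|_{TV}\le \sqrt{k}\,\kappa\, n^{m^\star-1}\lambda_\star^n .
\label{eq:old}
\end{equation}
Here $k$ is the number of states, $\kappa\ge1$ is the condition number of a Jordan basis, $m^\star$ is the largest Jordan block size, and $\lambda_\star$ is the second-largest eigenvalue modulus.

Equation~\eqref{eq:old} does not say which signals produce an ergodic walk, or how close $\lambda_\star$ is to one. Moreover, $k$ is exponential in $\tau$ for noisy signals, and the accompanying finite-sample analysis asks for $N\gg k^2$ observations. General spectral bounds for Markov chains can remove $\kappa$~\cite{szehr,jerison}, but they still depend on $k$ and take the spectrum as an input. This leaves a basic question: which properties of the \emph{signal} give the walk fading memory, and on what time scale?

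Here we answer this question with bounds that contain no spectral data of the walk. Our main result (Proposition~\ref{prop:main}) is a mixing time of order at most $\tau\log\tau$ for a large class of hidden Markov signals, with no assumption of weak dependence. This order cannot be improved (Proposition~\ref{prop:white}). A second bound covers every mixing signal (Proposition~\ref{prop:angle}).

Two walks must be distinguished. Reference~\onlinecite{source} defines its walk through pattern-level weights, whereas its finite-sample analysis estimates each row of the matrix from the visits to the corresponding window. These constructions have different large-sample limits in general, and Eq.~\eqref{eq:old} is a statement about either one. The results just described concern the second. For the first, we prove that no comparable guarantee holds for general mixing signals (Proposition~\ref{prop:slow}), and we obtain the order $\tau\log\tau$ under an explicit condition on the network (Proposition~\ref{prop:couple}).

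\section{Minimal Formal Setup}

\subsection{Ordinal patterns and columns}

Fix $d\ge2$ and $\tau\ge1$. The pattern $\pi_t\in S_d$ is the rank order of $(s_t,s_{t+\tau},\dots,s_{t+(d-1)\tau})$. We assume throughout that the sequence $(\pi_t)$ is stationary.

A pattern $j$ is \emph{compatible} with a pattern $i$ if the first $d-1$ entries of $j$ are ordered like the last $d-1$ entries of $i$. We call these entries \emph{inherited}. Each $i$ has $d$ compatible patterns, one for each rank of the new sample. The pattern $\pi_{t+\tau}$ must be compatible with $\pi_t$. Its overlaps with earlier patterns lie inside this overlap and impose nothing further.

Put $h=(d-1)\tau$ and $R=2(d-1)$. The \emph{compatibility state}
\[
\sigma_t=(\pi_{t-h+1},\dots,\pi_t)
\]
depends on $2h=R\tau$ consecutive samples. Sorting times modulo $\tau$ splits it into $\tau$ \emph{columns}, which we arrange on the ring $\mathbb Z_\tau$. Each column holds $d-1$ patterns and depends on $R$ samples. Its value lies in the set $\cA$ of $(d-1)$-tuples in which every pattern is compatible with the one before. Thus a state is an element of $\cA^\tau$, and $|\cA|=d!\,d^{d-2}$.

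One step changes a single \emph{active} column, by discarding its oldest pattern and appending a compatible one. A \emph{round} of $\tau$ steps activates each column once.

\subsection{Two constrained random walks}

\begin{definition}[History walk and pattern-level walk]
Let $\mu$ be the law of $\sigma_t$. The \emph{history walk} moves on the support of $\mu$ and appends the pattern $j$ with probability
\[
g(j\mid\sigma)=\PP(\pi_{t+1}=j\mid\sigma_t=\sigma).
\]
We write $H$ for its transition matrix. By stationarity, $\mu H=\mu$.

Let $T_{ij}=\PP(\pi_{t+1}=j\mid\pi_t=i)$. The \emph{pattern-level walk} appends $j$ with probability proportional to $T_{\pi_tj}$, among the patterns compatible with $\pi_{t+1-\tau}$. We write $T_h$ for its transition matrix.
\end{definition}

For an ergodic signal, counting transitions between states gives a matrix that converges to $H$. The two walks coincide when the law of the next pattern depends on the state only through the previous pattern and the inherited order.

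For either walk, $\tmix(\varepsilon)$ is the first time at which the total variation distance to the stationary law is at most $\varepsilon$ from every seed. We write $D(\cdot\|\cdot)$ for relative entropy, with natural logarithms. We use its chain rule, joint convexity, data processing and Pinsker's inequality~\cite{cover} freely.

\subsection{Regular signals}

\begin{definition}[$\delta$-regular signal]
Let $0<\delta\le1$. A signal is \emph{$\delta$-regular} if $s_t=\phi(Z_t)$, where $\phi(Z_t)$ has no atoms and $(Z_t)$ is a stationary Markov chain on a standard Borel space, with stationary law $m$ and kernel
\[
P(z,dz')=c(z,z')\,m(dz'),\qquad \delta\le c\le1/\delta .
\]
\end{definition}

The constant $\delta$ may be arbitrarily small. Every finite hidden Markov model with positive transition probabilities and atomless emissions is regular, since the emission noise can be included in $Z_t$. So is any atomless observable of $Z_{t+1}=F(Z_t)+\xi_t$ on a torus, if the independent noise $\xi_t$ has a density bounded above and away from zero. The map $F$ may be periodic, quasi-periodic or chaotic.

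We record two consequences. First, $P$ is a mixture of resampling from $m$, with weight $\delta$, and another kernel that preserves $m$. Hence $P$ contracts total variation distances, and $L^2(m)$ norms of centered functions, by the factor $1-\delta$.

Second, the hidden states at any $r$ distinct times have a joint density of at least $\delta^r$ relative to $m^{\otimes r}$. Under the product measure all orderings of the samples are equally likely. Therefore
\begin{equation}
\PP(r\text{ given columns take given values})\ge(\delta^R/R!)^r .
\label{eq:mass}
\end{equation}
In particular, all $k=|\cA|^\tau$ states occur, and
\begin{equation}
\log\frac1{\mu(\sigma)}\le 2h\log\frac R\delta .
\label{eq:mumin}
\end{equation}

\section{Central Comparison: Assumed vs.\ Inherited Fading Memory}

Table~\ref{tab:compare} compares Eq.~\eqref{eq:old} with our results for regular signals. The gain comes from the column structure. A spectral bound treats the $k$ states as unrelated. We use the fact that the seed is stored in $\tau$ columns, each of which has a fixed chance of being erased within $R$ rounds.

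\begin{table}[h]
\caption{Guarantees for the history walk of a $\delta$-regular signal, at fixed $d$, $\delta$ and accuracy. The last entry refers to the truncated estimator of Corollary~\ref{cor:learn}.}
\label{tab:compare}
\begin{tabular}{@{}lll@{}}
\toprule
 & Ref.~\onlinecite{source} & This paper\\
\midrule
Ergodicity & assumed & proved\\
Gap $1-\lambda_\star$ & an input & $\Omega(1/\tau)$\\
Prefactor & at least $|\cA|^{\tau/2}$ & $O(\sqrt\tau)$\\
Bound on $\tmix$ & $\Omega(\tau^2)$ for white noise & $O(\tau\log\tau)$\\
Record length & $\gg|\cA|^{2\tau}$ & polynomial in $\tau$\\
\bottomrule
\end{tabular}
\end{table}

\section{Fading Memory as Erasure}
\label{sec:erasure}

The closest earlier argument known to us is that of Marcovici and Taati~\cite{marcovici}. They consider probabilistic cellular automata with a positive finite-range rule and a stationary product measure. By splitting off a noise component and following relative entropy, they show that a finite region mixes in a time logarithmic in its diameter. Their theorem does not cover $H$, whose stationary law need not be a product, whose rule depends on the whole ring, and whose transitions obey hard constraints. We keep their idea that noise destroys entropy, and use it in the form of an erasure, as in the percolation bounds of Polyanskiy and Wu~\cite{polyanskiy}.

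The three lemmas below adapt known tools. Lemma~\ref{lem:local} is the usual forgetting argument for hidden Markov models~\cite{cappe}, applied around the ring. Lemma~\ref{lem:erase} uses the random-range representation of Kalikow~\cite{kalikow} and of Comets, Fern\'andez and Ferrari~\cite{comets}. Lemma~\ref{lem:entropy} is a block factorization inequality of the kind established by Caputo and Parisi for spin systems~\cite{caputo}; we prove the case that we need directly.

Throughout this section the signal is $\delta$-regular. We define
\begin{equation}
\begin{gathered}
p_0=\frac{\delta^{4R}}{R+1},\qquad \alpha=1-\delta^{2R},\qquad W=\lceil5\delta^{-5}\rceil,\\
u_\ell=\max\{p_0,\,1-2d\alpha^{\ell+1}\},\\
\eta=\frac14\,p_0^{RW}\prod_{\ell\ge0}u_\ell^{2R}.
\end{gathered}
\label{eq:constants}
\end{equation}
Since $\sum_\ell(1-u_\ell)<\infty$, we have $\eta>0$. None of these constants depends on $\tau$. The \emph{$\ell$-context} of a state consists of its columns within ring distance $\ell$ of the active column.

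\begin{lemma}[Locality of the history walk]
\label{lem:local}
Each of the $d$ compatible patterns $j$ has $g(j\mid\sigma)\ge p_0$. If $\sigma$ and $\sigma'$ have the same $\ell$-context, where $\ell\ge0$, then
\[
\|g(\cdot\mid\sigma)-g(\cdot\mid\sigma')\|_{TV}\le2\alpha^{\ell+1}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1 (The posterior is a ring).}
The state and the next pattern depend on $2h+1$ consecutive hidden states. Let $V_x$ collect those in column $x$, and label the active column $0$. Then $V_0$ has $R+1$ entries, every other $V_x$ has $R$, and the next pattern is a function of $V_0$. The joint density consists of $2h$ factors $c(Z_t,Z_{t+1})$, with $R$ of them on each edge of the ring. Given $\sigma$, the law of $(V_x)$ is therefore proportional to
\[
\prod_{x\in\mathbb Z_\tau}\psi_x(V_x,V_{x+1})\,m_x(dV_x),
\qquad \delta^R\le\psi_x\le\delta^{-R}.
\]
Here $m_x$ is the product measure conditioned on the value of column $x$, and $\psi_x$ does not depend on $\sigma$.

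\textbf{Step 2 (Positivity).}
Under $m_0$ the new sample takes each of its $R+1$ possible ranks with equal probability. Each compatible pattern is produced by at least one of these ranks. Given the other $V_x$, the density of $V_0$ relative to $m_0$ is at least $\delta^{4R}$. This proves the first claim.

\textbf{Step 3 (Decay of influence).}
If $2\ell+1\ge\tau$, then $\sigma=\sigma'$. Otherwise, condition on all $V_x$ outside the context. The law of $V_0$ becomes a function $\Gamma(V_{-\ell-1},V_{\ell+1})$, and this function is the same for $\sigma$ and $\sigma'$.

Fix the second argument. Then $V_{-\ell-1},\dots,V_0$ is a Markov chain with kernels proportional to $\psi_{x-1}(v,v')f_x(v')\,m_x(dv')$, where $f_x>0$ does not depend on $v$. Each kernel dominates $\delta^{2R}$ times a probability measure that does not depend on $v$. Changing the first argument thus moves $\Gamma$ by at most $\alpha^{\ell+1}$ in total variation. The same holds for the second argument. Given either $\sigma$ or $\sigma'$, the law of $V_0$ is a mixture of values of $\Gamma$, and the claim follows.
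\end{proof}

\begin{lemma}[Erasure of arcs]
\label{lem:erase}
There is a map $\Phi$ such that $\Phi(\sigma,U)$ has law $H^{2h}(\sigma,\cdot)$ when $U$ consists of $2h$ independent uniform variables, with the following property. For every arc $B$ of at most $W$ consecutive columns there is an event $E_B$, determined by $U$, on which $\Phi(\sigma,U)$ does not depend on the columns of $\sigma$ in $B$. The probability of $E_B$ depends on $B$ only through its length, and is at least $4\eta$.
\end{lemma}

\begin{proof}
\textbf{Step 1 (A single update).}
Let $g_\ell(j\mid\sigma)$ be the minimum of $g(j\mid\sigma')$ over all $\sigma'$ with the same $\ell$-context as $\sigma$. These functions increase with $\ell$ and eventually equal $g$. By Lemma~\ref{lem:local}, $\sum_jg_\ell(j\mid\sigma)\ge u_\ell$.

The \emph{top move} appends the compatible pattern whose new sample is the largest. It has $g_0$-mass at least $p_0$. Divide $[0,1)$ into consecutive intervals labeled by patterns, as follows. The first is $[0,p_0)$, labeled by the top move. Next come intervals for the remaining mass of $g_0$, then for $g_1-g_0$, then for $g_2-g_1$, and so on, with patterns in a fixed order at each stage.

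The label of a uniform point has law $g(\cdot\mid\sigma)$. If the point is below $p_0$, the label is the top move. If it is below $u_\ell$, the label is determined by the point and the $\ell$-context. Composing $2h$ such updates defines $\Phi$. Each column is updated $R$ times.

\textbf{Step 2 (The erasure event).}
Let $E_B$ be the event that all uniforms used in $B$ are below $p_0$, and that all uniforms used at distance $\ell+1$ from $B$ are below $u_\ell$, for every $\ell\ge0$. At most two columns lie at each distance, so
\[
\PP(E_B)\ge p_0^{RW}\prod_{\ell\ge0}u_\ell^{2R}=4\eta .
\]

On $E_B$, no update outside $B$ reads a column in $B$. By induction on the steps, the columns outside $B$ evolve without reference to the seed in $B$. Each column in $B$ receives $R$ top moves. After $d-1$ of them its newest pattern is increasing, and after $d-2$ more all its patterns are increasing. Its final value is therefore the same for every seed.
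\end{proof}

It remains to show that erasing arcs removes a fixed fraction of the information in the seed. This is not automatic, because the surviving columns are correlated with the erased ones.

Suppose that $\tau>W$, and put $J=\lfloor\tau/(W+1)\rfloor$. Place $J$ disjoint arcs of $W+1$ columns on the ring, and rotate the whole arrangement uniformly at random. In each arc, call the first $W$ columns a \emph{block} and the last column its \emph{spare}. For a set $G$ of columns, let $\nu_{G^c}$ denote the marginal of $\nu$ on the remaining columns.

\begin{lemma}[Entropy lost under erasure]
\label{lem:entropy}
Let $G$ be a random union of blocks. Suppose that, given the rotation, each block is selected with probability $p$. The selections may be dependent. Then every law $\nu$ on $\cA^\tau$ satisfies
\[
\EE\,D(\nu_{G^c}\|\mu_{G^c})\le(1-p/4)\,D(\nu\|\mu).
\]
\end{lemma}

\begin{proof}
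\textbf{Step 1 (Chain rule in time).}
Let $\PP$ be the law of the hidden states $Z_1,\dots,Z_{2h}$ behind the window. Let $\QQ$ have density $\nu(\sigma)/\mu(\sigma)$ relative to $\PP$. Add a dummy state $Z_0$ with $P(Z_0,\cdot)=m$, and define
\[
e_t=\EE_\QQ\,D\big(\QQ(Z_t\in\cdot\mid Z_{<t})\,\big\|\,P(Z_{t-1},\cdot)\big).
\]
Then $\sum_te_t=D(\QQ\|\PP)=D(\nu\|\mu)$.

Fix $G$, and call a time \emph{kept} if its column is outside $G$. For a kept time $b$, let $a$ be the previous kept time, or $0$ if there is none. For $a\le t\le b$ put
\[
Q_t=\QQ(Z_t\in\cdot\mid Z_{\le a}),\qquad P_t=P^{t-a}(Z_a,\cdot).
\]
The surviving columns are functions of the hidden states at kept times. Apply data processing and the chain rule to these states. Then use convexity to condition on all of $Z_{\le a}$, rather than on its kept part. This gives
\begin{equation}
D(\nu_{G^c}\|\mu_{G^c})\le\sum_{b\ \mathrm{kept}}\EE_\QQ\,D(Q_b\|P_b).
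\label{eq:kept}
\end{equation}
If $b=a+1$, the summand equals $e_b$.

\textbf{Step 2 (Crossing a gap).}
Let $b>a+1$. Define $e'_t$ like $e_t$, but with the expectation conditional on $Z_{\le a}$. Joint convexity gives $D(Q_t\|Q_{t-1}P)\le e'_t$ for $a<t\le b$. By Pinsker's inequality, $\Delta_t=\|Q_t-P_t\|_{TV}$ satisfies
\[
\Delta_t\le\sqrt{e'_t/2}+(1-\delta)\Delta_{t-1},\qquad\Delta_a=0 .
\]
Iteration and the Cauchy--Schwarz inequality yield
\begin{equation}
\Delta_{b-1}^2\le\frac1{2\delta}\sum_{i=1}^{b-a-1}(1-\delta)^{i-1}e'_{b-i}.
\label{eq:tv}
\end{equation}

Put $Q'=Q_{b-1}P$. Relative to $m$, the density of $P_b$ is at least $\delta$, and it differs from that of $Q'$ by at most $\Delta_{b-1}/\delta$ at every point. Hence $\chi^2(Q'\|P_b)\le\Delta_{b-1}^2/\delta^3$. Apply the variational inequality
\[
\int f\,dQ_b\le D(Q_b\|Q')+\log\int e^f\,dQ'
\]
to $f=\log(dQ'/dP_b)$. We obtain
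\begin{align*}
D(Q_b\|P_b)&=D(Q_b\|Q')+\int f\,dQ_b\\
&\le2D(Q_b\|Q')+\log\big(1+\chi^2(Q'\|P_b)\big)\\
&\le2e'_b+\Delta_{b-1}^2/\delta^3 .
\end{align*}
Together with Eq.~\eqref{eq:tv}, this shows that
\begin{equation}
\EE_\QQ\,D(Q_b\|P_b)\le\sum_{i=0}^{b-a-1}w_i\,e_{b-i},
\label{eq:gap}
\end{equation}
where $w_0=2$ and $w_i=(1-\delta)^{i-1}/(2\delta^4)$ for $i\ge1$. Our choice of $W$ ensures that
\[
\sum_{i\ge0}w_i\le2+\tfrac12\delta^{-5}\le\tfrac12(W+1).
\]

\textbf{Step 3 (Averaging over the rotation).}
Set $\omega_t=w_i$ if the column of $t$ lies $i$ places before the spare of a selected block, where $0\le i\le W$. Set $\omega_t=1$ otherwise. Equations~\eqref{eq:kept} and~\eqref{eq:gap} give
\[
D(\nu_{G^c}\|\mu_{G^c})\le\sum_t\omega_te_t .
\]
A block cut off by either end of the window only omits nonnegative terms. For each $t$, the uniform rotation gives
\[
\EE\,\omega_t=1-\frac{Jp}{\tau}\sum_{i=0}^W(1-w_i)
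\le1-\frac{pJ(W+1)}{2\tau}\le1-\frac p4,
\]
because $J(W+1)\ge\tau/2$. The numbers $e_t$ do not depend on $G$, so the lemma follows.
\end{proof}

\begin{proposition}[Fading memory of optimal order]
\label{prop:main}
Let the signal be $\delta$-regular, and let $\eta=\eta(d,\delta)>0$ be given by Eq.~\eqref{eq:constants}. For every delay $\tau$ and every seed distribution $\nu$,
\begin{equation}
D(\nu H^{2h}\|\mu)\le(1-\eta)\,D(\nu\|\mu).
\label{eq:main}
\end{equation}
Consequently $H$ is irreducible and aperiodic, its spectral gap satisfies $1-\lambda_\star\ge\eta/(4h)$, and
\begin{equation}
\|\nu H^n-\mu\|_{TV}\le\sqrt{h\log(R/\delta)}\;(1-\eta)^{\lfloor n/2h\rfloor/2}.
\label{eq:new}
\end{equation}
For $0<\varepsilon<1/2$,
\begin{equation}
h\le\tmix(\varepsilon)\le2h\left\lceil\frac1\eta\log\frac{h\log(R/\delta)}{\varepsilon^2}\right\rceil .
\label{eq:tmix}
\end{equation}
\end{proposition}

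\begin{proof}
\textbf{Step 1 (Entropy contraction).}
Suppose that $\tau>W$. Draw the rotation independently of $U$, and select each block $B$ for which $E_B$ occurs. The state space is a product, so the selected blocks can be altered one at a time without changing $\Phi(\sigma,U)$. Given $U$ and the rotation, $\Phi(\cdot,U)$ is therefore a function of the columns outside $G$. Since $\mu H^{2h}=\mu$, convexity and data processing give
\[
D(\nu H^{2h}\|\mu)\le\EE\,D(\nu_{G^c}\|\mu_{G^c}).
\]
Lemma~\ref{lem:entropy}, with $p\ge4\eta$, now proves Eq.~\eqref{eq:main}.

If $\tau\le W$, apply Lemma~\ref{lem:erase} to the whole ring. Then $\Phi(\cdot,U)$ is constant with probability at least $4\eta$, and Eq.~\eqref{eq:main} again follows from convexity and data processing.

\textbf{Step 2 (Consequences).}
By Eq.~\eqref{eq:mumin}, $D(\nu\|\mu)\le2h\log(R/\delta)$. Iterating Eq.~\eqref{eq:main} and using Pinsker's inequality gives Eq.~\eqref{eq:new}, and with it the upper bound in Eq.~\eqref{eq:tmix}. Convergence from every seed to a law of full support implies irreducibility and aperiodicity. The rate in Eq.~\eqref{eq:new} forces $\lambda_\star\le(1-\eta)^{1/(4h)}\le1-\eta/(4h)$.

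Finally, for $n<h$ the state still contains the newest pattern of the seed. Two seeds that differ in this pattern remain at distance one, which proves the lower bound.
\end{proof}

The matrix $H$ has exponentially many rows, but it need not be estimated in full. Given a record with $N$ transitions, let $\hat H_\ell$ append $j$ with the frequency with which $j$ follows the current $\ell$-context in the record. For an unseen context, let it make the top move. This walk always respects compatibility.

\begin{corollary}[Fading memory from polynomially many samples]
\label{cor:learn}
There is a constant $C=C(d,\delta)$ with the following property. For every $\tau$ and $0<\varepsilon\le1/4$, there are $\ell\le C\log(\tau/\varepsilon)$ and $n_0\le C\tau\log(\tau/\varepsilon)$ such that, if $N\ge(\tau/\varepsilon)^C$, then with probability at least $1-\varepsilon$,
\begin{align*}
\|\nu\hat H_\ell^n-\mu\|_{TV}&\le\varepsilon &&(n\ge n_0),\\
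\|\nu\hat H_\ell^n-\nu'\hat H_\ell^n\|_{TV}&\le(2\varepsilon)^{\lfloor n/n_0\rfloor}&&(n\ge0)
\end{align*}
for all seed distributions $\nu$ and $\nu'$.
\end{corollary}

\begin{proof}
Let $n_0$ be the upper bound on $\tmix(\varepsilon/2)$ in Eq.~\eqref{eq:tmix}. Put $\xi=\varepsilon/(8n_0)$, and let $\ell\ge0$ be the least integer with $\alpha^{\ell+1}\le\xi$. Both $n_0$ and $\ell$ have the stated size.

By Eq.~\eqref{eq:mass} and Lemma~\ref{lem:local}, each pair of a context and a compatible successor has probability at least $q=p_0(\delta^R/R!)^{2\ell+1}$. There are at most $1/q$ such pairs. The indicator of a pair depends on $2h+1$ consecutive hidden states, so its autocorrelation at a lag $r>2h$ is at most $(1-\delta)^{r-2h}$. The variance of its empirical frequency is thus at most its probability times $(4h+2/\delta)/N$. By Chebyshev's inequality, all frequencies have relative error at most $\xi$, except on an event of probability at most
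\[
\frac{4h+2/\delta}{N\xi^2q^2}.
\]
Since $1/\xi$ and $1/q$ are polynomial in $\tau/\varepsilon$, this is at most $\varepsilon$ once $C$ is large enough.

Outside that event, each estimated probability is at least $1-2\xi$ times the true probability given the context. The true law given the context is an average of laws $g(\cdot\mid\sigma')$ with that context. By Lemma~\ref{lem:local}, corresponding rows of $\hat H_\ell$ and $H$ are therefore within $4\xi=\varepsilon/(2n_0)$ in total variation. Summing this error over $n_0$ steps puts every row of $\hat H_\ell^{n_0}$ within $\varepsilon$ of $\mu$. Applying this to the last $n_0$ steps proves the first inequality. Any two rows of $\hat H_\ell^{n_0}$ are within $2\varepsilon$, which proves the second.
\end{proof}

\section{Fading Memory as Decorrelation}

Regularity excludes forbidden patterns, and hence noise-free chaotic signals such as orbits of the logistic map. We now give a bound that needs only decay of correlations. It rests on the geometry of successive projections familiar from the quantum Zeno effect~\cite{misra}.

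Let $(Y_t)$ be any stationary process with finitely many values and marginal law $\mu>0$. In this section $H(y,y')=\PP(Y_1=y'\mid Y_0=y)$. Let $\rho_n$ be the maximal correlation between a function of $Y_0$ and a function of $Y_n$. This is a property of the data, which need not be Markovian.

The choice $Y_t=\sigma_t$ gives the history walk. For $\tau=1$, compatibility excludes no observed transition, so the choice $Y_t=\pi_t$ also covers the pattern-level walk.

\begin{proposition}[Spectral gap from the data]
\label{prop:angle}
Suppose that $\rho_n\le\cos\theta$ for some $n\ge1$ and $0<\theta\le\pi/2$. Then $H$ is irreducible and aperiodic,
\begin{equation}
\lambda_\star\le\cos(\theta/n),
\label{eq:cos}
\end{equation}
and for every $y$ and $r\ge0$,
\begin{equation}
\|H^r(y,\cdot)-\mu\|_{TV}\le\frac{\cos(\theta/n)^{n\lfloor r/n\rfloor}}{2\sqrt{\mu(y)}} .
\label{eq:costv}
\end{equation}
In particular, for $0<\varepsilon<1/2$,
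\[
\tmix(\varepsilon)\le n+\frac{n^2}{\theta^2}\log\frac1{4\varepsilon^2\min_y\mu(y)} .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1 (Successive projections).}
Let $f$ be real and centered, with $H^nf\ne0$. On the probability space of the data, define $F_i=(H^if)(Y_{n-i})$ for $0\le i\le n$. Then
\[
F_{i+1}=\EE[F_i\mid Y_{n-i-1}]
\]
is an orthogonal projection of $F_i$ in $L^2$. If $\theta_i\in[0,\pi/2)$ is the angle between these two vectors, then $\|F_{i+1}\|=\|F_i\|\cos\theta_i$.

\textbf{Step 2 (The total angle).}
The vector $F_0$ is a centered function of $Y_n$, and $F_n$ is a centered function of $Y_0$. The angle between them is at least $\theta$. The triangle inequality on the unit sphere gives $\sum_i\theta_i\ge\theta$. Since $\log\cos$ is concave and decreasing on $[0,\pi/2)$,
\[
\|H^nf\|=\|f\|\prod_{i=0}^{n-1}\cos\theta_i\le\cos^n(\theta/n)\,\|f\| .
\]

\textbf{Step 3 (Consequences).}
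This bounds the norm of $H^n$ on centered functions in $L^2(\mu)$, and so proves Eq.~\eqref{eq:cos}. Apply it to $f=\mathbf 1_A-\mu(A)$, which has norm at most $1/2$. The inequality $|H^rf(y)|\le\|H^rf\|/\sqrt{\mu(y)}$ then gives Eq.~\eqref{eq:costv}, and hence irreducibility and aperiodicity. The last claim follows from $\cos x\le e^{-x^2/2}$ on $[0,\pi/2]$.
\end{proof}

\begin{remark}[Scope]
If the signal is mixing in the sense of ergodic theory, then $\rho_n\to0$, because there are finitely many states. The ergodicity assumed in Eq.~\eqref{eq:old} is then automatic for $H$. If the past and future of the signal have maximal correlation at most $\cos\theta$ at a lag $L$, one may take $n=2h+L-1$.

A $\delta$-regular signal allows $n=2h$ and $\cos\theta=1-\delta$, so that $\theta^2\ge2\delta$. By Eq.~\eqref{eq:mumin}, its mixing time is then polynomial in $d$, $\tau$ and $1/\delta$ jointly. The proposition also applies exactly to a finite record, continued periodically and started at a uniform position, with $\rho_n$ computed from that record.
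\end{remark}

\begin{remark}[Sharpness]
Equation~\eqref{eq:cos} cannot be improved among finite-valued stationary processes. Take $X_t=\xi\cos(\theta t/n)+\xi'\sin(\theta t/n)$, with independent standard Gaussians $\xi$ and $\xi'$. The maximal correlation of a Gaussian pair is the modulus of its correlation~\cite{gebelein}, so every quantization $Y_t$ of $X_t$ has $\rho_n\le\cos\theta$. Time reversibility makes $H$ self-adjoint. Its Rayleigh quotient at the centered quantized value tends to $\cos(\theta/n)$ as the quantization is refined.
\end{remark}

\section{Illustrative Example}

White noise shows that the logarithm in Proposition~\ref{prop:main} is necessary. The argument is the eigenfunction method of Wilson~\cite{wilson}.

\begin{proposition}[White noise]
\label{prop:white}
Let the samples be independent, with a common atomless law, and let $\tau\ge2$. Consider the history walk with $d\ge2$, or the pattern-level walk with $d\ge3$. There is a number $0<\vartheta<1$, independent of $\tau$, such that $\lambda_\star=\vartheta^{1/\tau}$ and, for fixed $0<\varepsilon<1$,
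\[
\tmix(\varepsilon)\ge\frac{\tau\log\tau}{2\log(1/\vartheta)}-O(\tau).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1 (Independent columns).}
The columns of the signal are independent, and $T$ is uniform. For either walk, a round therefore applies one matrix $M$ on $\cA$ independently to every column. All compatible moves have positive probability, so $M$ is irreducible and aperiodic. Let $\vartheta<1$ be its second-largest eigenvalue modulus. Then $\lambda_\star^\tau=\vartheta$.

\textbf{Step 2 (A nonzero eigenvalue).}
A column keeps its value in one update only if all its patterns equal a pattern that is compatible with itself. Only the two monotone patterns have this property. Each of the two monotone columns is kept with probability $1/(2d-1)$ by the history walk, and with probability $1/d$ by the pattern-level walk. The trace of $M$ is thus $2/(2d-1)$ or $2/d$. It differs from one, so $\vartheta>0$.

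\textbf{Step 3 (A distinguishing statistic).}
Take an eigenfunction $f$ of $M$ whose eigenvalue has modulus $\vartheta$, scaled so that $\max|f|=1$. Start every column at a maximizer of $|f|$. After $r$ rounds, the sum of $f$ over the columns has variance at most $\tau$ and a mean of modulus $\tau\vartheta^r$. In the stationary state it has variance at most $\tau$ and mean zero. By Chebyshev's inequality, the two laws are at distance at least $1-8/(\tau\vartheta^{2r})$. This exceeds $\varepsilon$ whenever $\tau\vartheta^{2r}>8/(1-\varepsilon)$.
\end{proof}

In this example the right-hand side of Eq.~\eqref{eq:old} is at least $|\cA|^{\tau/2}\vartheta^{n/\tau}$. It exceeds one until $n$ is of order $\tau^2$, even if $\kappa$ and $m^\star$ are ignored.

For a concrete case, take the pattern-level walk with $d=3$. Within a column, a rise or a fall is repeated with probability $1/3$, which gives the eigenvalue $-1/3$. After two updates the law of the column depends on its earlier value only through this sign, so $M^2$ has rank two. Hence
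\[
k=18^\tau,\qquad\lambda_\star=3^{-1/\tau}.
\]
The memory horizon thus grows with the delay, even though the signal has no memory at all.

\section{Pattern-Level Weights Are Not Always Enough}

The pattern-level walk need not preserve $\mu$, and both of our upper bounds used this invariance. We first show that the resulting loss is real, and then give a condition that prevents it.

\begin{proposition}[Slow forgetting on a signal of short memory]
\label{prop:slow}
Let $d=3$, $\tau\ge3$ and $0<q<1/2$. There is a signal with a stationary pattern sequence such that $\sigma_0$ and $\sigma_{4\tau+1}$ are independent, both walks are irreducible and aperiodic on the same state space, and
\begin{align*}
\tmix(1/4)&=O\big(\tau^3\log(1/q)\big)&&\text{for }H,\\
\tmix(1/4)&=\Omega(1/q)&&\text{for }T_h,
\end{align*}
with absolute constants. At fixed $\tau$, the spectral gap of $T_h$ tends to zero as $q\to0$.
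\end{proposition}

In particular, $q=e^{-\tau}$ gives mixing times $O(\tau^4)$ and $\Omega(e^\tau)$ on the same signal.

\begin{proof}
\textbf{Step 1 (The signal).}
Let $\xi_t$ and $\zeta_t$ be independent bits, equal to one with probabilities $q$ and $q^2$ respectively. Define
\begin{gather*}
y_t=\max(\xi_t,\xi_{t-1},\xi_{t-\tau},\xi_{t-\tau-1}),\\
x_t=y_t+\zeta_t\bmod2,\qquad s_{t+\tau}-s_t=3x_t-1 .
\end{gather*}
The pattern $\pi_t$ determines, and is determined by, the pair $(x_t,x_{t+\tau})$. States thus correspond to words of $3\tau$ consecutive bits. The independent flips $\zeta_t$ give every word probability at least $q^{6\tau}$. Words $4\tau+1$ steps apart depend on disjoint sets of variables. Proposition~\ref{prop:angle}, with $\theta=\pi/2$, proves the claims for $H$.

\textbf{Step 2 (Two traps).}
The pattern-level walk draws $x_{t+\tau}$ from its conditional law given $(x_{t-1},x_t,x_{t-1+\tau})$. Both outcomes always have positive probability, so $T_h$ is irreducible and aperiodic.

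Since $\PP(x_t=1)\le4q+q^2$, three zeros are followed by a one with probability $O(q)$. All four bits equal one with probability at least $q(1-q^2)^4$, through the event $\xi_{t-1}=1$.

Now suppose that three ones are followed by a zero. A single $\xi_v=1$ sets $y=1$ on $\{v,v+1,v+\tau,v+\tau+1\}$. For $\tau\ge3$, the only such set that contains $t-1$, $t$ and $t-1+\tau$ also contains $t+\tau$. So either one of the four bits is flipped, or at least two of at most sixteen variables $\xi_v$ equal one. This has probability $O(q^2)$. Hence three ones are followed by a zero with conditional probability $O(q)$.

Each of the two constant words is therefore left with probability $O(q)$ per step. Walks started from them remain at distance more than $1/2$ for $\Omega(1/q)$ steps. As $q\to0$, every limit point of $T_h$ has two absorbing states, and so has $1$ as a multiple eigenvalue. Continuity of eigenvalues gives $\lambda_\star\to1$.
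\end{proof}

For the positive result, suppose that all entries of $T$ are positive. Let $K(r\mid i,v)$ be the probability that the pattern-level walk gives the new sample rank $r$, when the previous pattern is $i$ and the inherited order is $v$. Put
\[
\beta=1-d\min_{r,i,v}K(r\mid i,v).
\]
This number is read off from the $d!\times d!$ matrix $T$, without constructing $T_h$.

The proof below is a disagreement coupling in the tradition of Vaserstein~\cite{vaserstein}. For $\beta=0$, the newest pattern of each column performs the card-cyclic-to-random shuffle, which Morris, Ning and Peres~\cite{morris} also analyzed by coupling.

\begin{proposition}[Pathwise fading memory of the pattern-level walk]
\label{prop:couple}
If $\beta<1/(2d^2-2d+1)$, then
\[
\Lambda=(1-\beta)\frac{d-1}{d}+(2d-1)\beta<1 .
\]
Pattern-level walks from any two seeds can then be coupled so that they coincide from step $n$ onward, except with probability at most
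\[
2h\,\Lambda^{(n-2h)/(h+1)} .
\]
In particular, $\tmix(\varepsilon)=O\big(h(1-\Lambda)^{-1}\log(h/\varepsilon)\big)$ for $0<\varepsilon<1/2$.
\end{proposition}

\begin{proof}
\textbf{Step 1 (Marked samples).}
Give the index $t$ to the sample created at step $t$, and nonpositive indices to the samples of the seed. We mark all seed samples and some later ones. We maintain the following property: within every pattern, the two walks order the unmarked samples identically.

Write $K$ as a mixture of the uniform law on ranks, with weight $1-\beta$, and a residual kernel, with weight $\beta$. At each step both walks use the same component. Let $I$ be the number of marks among the $d-1$ inherited samples, and $I'$ the number among the $d$ samples of the previous pattern.

In the uniform case, the unmarked inherited samples define $d-I$ gaps. In each walk, every gap contains at least one of the $d$ possible ranks. Pair one rank from each gap across the two walks, pair the other $I$ ranks arbitrarily, and choose a pair uniformly. Mark the new sample only if one of the last $I$ pairs is chosen.

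In the residual case, if $I+I'=0$, both walks have the same $(i,v)$. They make the same move, and the new sample is unmarked. Otherwise they move independently, and it is marked. Both cases preserve the required property.

\textbf{Step 2 (Decay of marks).}
Let $z_t$ be the probability that sample $t$ is marked. Given the past, this probability is at most $(1-\beta)I/d+\beta(I+I')$. Hence, for $t\ge1$,
\[
z_t\le\Big(\frac{1-\beta}d+\beta\Big)\sum_{i=1}^{d-1}z_{t-i\tau}
+\beta\sum_{i=0}^{d-1}z_{t-1-i\tau}.
\]
The coefficients sum to $\Lambda$, and every lag is at most $h+1$. Induction gives $z_t\le\Lambda^{t/(h+1)}$. If none of the $2h$ samples in the state at step $n$ is marked, the two states agree and no further mark is created. A union bound completes the proof.
\end{proof}

For $d=3$ the condition is $\beta<1/13$. White noise has $\beta=0$ for $\tau\ge2$, so Proposition~\ref{prop:white} shows that the order $\tau\log\tau$ is optimal here as well, for every $d\ge3$.

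\section{Discussion}

We have shown that the fading memory of the history walk follows from properties of the signal. Mixing alone makes the walk ergodic, with the explicit gap of Proposition~\ref{prop:angle}. For regular signals, the memory horizon exceeds the window length by at most a logarithmic factor, and this factor is attained. Corollary~\ref{cor:learn} shows that a context of $O(\log\tau)$ columns suffices for the same horizon, while Proposition~\ref{prop:slow} shows that the minimal context of the pattern-level walk can fail on a mixing signal.

The results have limits. The constant $\eta$ is explicit but extremely small, so Proposition~\ref{prop:main} settles the dependence on $\tau$ and is not a numerical estimate. Proposition~\ref{prop:angle} has moderate constants but a worse power of $\tau$. As in Ref.~\onlinecite{source}, the walks are autonomous after seeding, and we make no claim about external driving or trained readouts.

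Several questions remain open. Does the order $\tau\log\tau$ persist for deterministic chaotic signals? Can $1/\eta$ be made polynomial in $d$? Finally, the signal in Proposition~\ref{prop:slow} is not regular. Can the pattern-level walk of one fixed regular signal have a horizon that grows faster than every power of $\tau$?

\section*{Data Availability}
This work is theoretical and uses no data.

\end{document}
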